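\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Hook length biases and theta series of core partitions}
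\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P82; Secondary 05A17, 11F27, 11F30}
\keywords{core partition, hook length bias, Maya diagram, theta series, Hecke eigenvalue}

\begin{document}

\begin{abstract}
Let $a_{t,k}(n)$ be the total number of hooks of length $k$ in the $t$-core partitions of $n$. For every $t$ we determine all pairs $j<k$ such that $a_{t,j}(n)\ge a_{t,k}(n)$ for all large $n$. For $t\ge6$ we prove a two-term asymptotic formula, which shows that the shorter hook eventually wins. For $t=4$ and $t=5$ the difference changes sign infinitely often unless $j\equiv\pm k \pmod t$. In particular, both inequalities $a_{5,1}(n)\ge a_{5,3}(n)\ge a_{5,6}(n)$ conjectured by Baruah, Das, Mahanta and Saikia fail for infinitely many $n$, although they hold on a set of density one.
\end{abstract}

\maketitle

\section{Introduction}

A partition is a $t$-core if none of its hook lengths is divisible by $t$. Cores first appeared as labels of the blocks of symmetric groups \cite{JK}. Garvan, Kim and Stanton \cite{GKS} parametrised them by the root lattice of type $A_{t-1}$, in such a way that the size becomes a quadratic polynomial. The number $c_t(n)$ of $t$-cores of $n$ is therefore a coefficient of a theta series. Granville and Ono \cite{GO} completed the proof that it is positive for all $t\ge4$, and Anderson \cite{And} found its asymptotics for $t\ge 6$.

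A hook length bias is an inequality between total numbers of hooks, taken over all partitions of $n$ in given families. Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW} compared partitions into odd parts with partitions into distinct parts, and Craig, Dawsey and Han \cite{CDH} settled this comparison for large $n$. Singh and Barman \cite{SB} compared different hook lengths within one family, namely ordinary or regular partitions.

Biases in cores were taken up by Baruah, Das, Mahanta and Saikia \cite{BDMS}. Write $a_{t,k}(n)$ for the number of hooks of length $k$ in all $t$-cores of $n$. They treated $t=2$ completely, proved $a_{3,1}(n)\ge a_{3,2}(n)\ge a_{3,4}(n)$ and $a_{4,1}(n)\ge a_{4,3}(n)$, and conjectured \cite[Conjecture~1.5]{BDMS} that
\begin{equation}\label{eq:conj}
a_{5,1}(n)\ge a_{5,3}(n)\ge a_{5,6}(n)\qquad\text{for all } n\ge0.
\end{equation}
They also asked about the position of $a_{4,2}(n)$, $a_{5,2}(n)$ and $a_{5,4}(n)$ in these chains. To our knowledge the conjecture has remained open, and the question has not been studied for $t\ge6$.

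\smallskip

We decide, for every $t$ and every pair of hook lengths, whether a bias holds for all large $n$. Throughout, hook lengths are fixed positive integers not divisible by $t$. For $t\ge 6$ the answer comes from an asymptotic formula.

\begin{theorem}[Theorem~\ref{thm:large}]\label{thm:main1}
Let $t\ge6$. For every $\eps>0$,
\[
\frac{a_{t,k}(n)}{c_t(n)}=\sqrt{\frac t\pi}\,\frac{\Gamma(\frac{t-1}2)}{\Gamma(\frac t2)}\,\sqrt n-\frac k2+O\bigl(n^{-\delta_t+\eps}\bigr),
\]
where $\delta_6>0$, $\delta_7=1/4$, and $\delta_t=1/2$ for $t\ge8$.
\end{theorem}

The leading term does not depend on $k$, so the bias is a second order effect. The left side is an average of about $n^{(t-3)/2}$ numbers of size $\sqrt n$, and square root cancellation suggests fluctuations of size $n^{(5-t)/4}$. One should thus expect the bias to be lost for $t=4$, with $t=5$ as the critical case. The next theorem says what happens. As usual, $F=\Omega_\pm(G)$ means that $\limsup F/G>0>\liminf F/G$.

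\begin{theorem}[Corollary~\ref{cor:equi}, Theorems~\ref{thm:five} and~\ref{thm:four}]\label{thm:main2}
Let $t\in\{4,5\}$ and $j<k$, and put $B(n)=(a_{t,j}(n)-a_{t,k}(n))/c_t(n)$.
\begin{enumerate}
\item If $j\equiv\pm k\pmod t$, then $B(n)\to(k-j)/2$.
\item If $t=5$ and $j\not\equiv\pm k\pmod 5$, then $B(n)=\Omega_\pm\bigl((\log n)^{3/20}\bigr)$. Nevertheless $B(n)\to(k-j)/2$ along a set of density one.
\item If $t=4$ and $j\not\equiv\pm k\pmod 4$, then $B(n)=\Omega_\pm(n^{\delta})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

By part (2), each inequality in \eqref{eq:conj} is false for infinitely many $n$. For the first one we also give an example that can be checked by hand:
\[
a_{5,1}(93)=382<384=a_{5,3}(93).
\]
On the other hand, $a_{5,1}(n)>a_{5,2}(n)>a_{5,3}(n)>a_{5,4}(n)>a_{5,6}(n)$ for almost all $n$. Adding the elementary cases $t\le3$ (Lemma~\ref{lem:termwise} and Proposition~\ref{prop:three}), we arrive at the full classification.

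\begin{corollary}\label{cor:main3}
Let $t\ge2$, and let $j<k$ be positive integers not divisible by $t$. Then $a_{t,j}(n)\ge a_{t,k}(n)$ for all sufficiently large $n$ if and only if one of the following holds:
\begin{itemize}
\item $t=2$ or $t\ge6$;
\item $t=3$, and $j\equiv k\pmod 3$ or $k\ge2j$;
\item $t\in\{4,5\}$ and $j\equiv\pm k\pmod t$.
\end{itemize}
In all other cases $a_{t,j}(n)-a_{t,k}(n)$ takes each sign infinitely often.
\end{corollary}

The proofs have three steps.

First, we read off the number of $k$-hooks of a core from its Maya diagram. It is a piecewise linear function of the corresponding lattice point. So $a_{t,k}(n)$ is a coefficient of a theta series whose weight function is not smooth.

Second, we separate this weight function into a smooth part and a part concentrated near the corners. The smooth part can be expanded in spherical harmonics, which give cusp forms. The corners are handled by Poisson summation, combined for $t\ge6$ with Kloosterman's form of the circle method. For $t=6$ the circle method alone just fails, and we also need a bound of Iwaniec--Duke type \cite{Iw,Du}, in the version of Blomer and Harcos \cite{BH} that is uniform in the weight.

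Third, for $t=5$ we identify the first of these cusp forms as the newform $\eta(\tau)^4\eta(5\tau)^4$. Its normalised coefficients are small for most $n$, yet their mean square is positive. We show that its rare large coefficients are not cancelled by the infinitely many other forms.

\smallskip

Section~\ref{sec:maya} contains the combinatorics and the cases $t\le3$. In Section~\ref{sec:theta} we collect estimates for weighted theta series. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:large}, and the proof of Theorem~\ref{thm:main2} is completed in Section~\ref{sec:small}. Appendix~\ref{app:93} lists the $5$-cores of $93$.

\subsection*{Notation}
We fix $t$ and put
\[
d=t-1,\qquad \nu=\frac{t^2-1}{24},\qquad N=n+\nu .
\]
We write $e(x)=e^{2\pi i x}$ and $x_\pm=\max(\pm x,0)$, and $\sigma_0$ is the number-of-divisors function. Implied constants may depend on $t$, on the hook lengths and on $\eps$. The letters $A$ and $c$ denote positive constants depending only on $t$. Like $\eps$, they may change from line to line.

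\section{Maya diagrams and cores}\label{sec:maya}

\subsection{Cores as lattice points}

The \emph{Maya diagram} of a partition $\lambda$ is the 01-sequence indexed by $\ZZ$ which has its 1's at the positions $\lambda_i-i$, $i\ge1$. Hooks of length $k$ correspond to pairs formed by a 0 at some position $p$ and a 1 at $p+k$ \cite[Section~2.7]{JK}. Hence $\lambda$ is a $t$-core exactly when, in each residue class modulo $t$, all 1's precede all 0's.

Let $V=\{y\in\RR^t: y_0+\dots+y_{t-1}=0\}$ and $\Lambda=V\cap\ZZ^t$. A \emph{root} is a difference of two distinct standard basis vectors. Define $\rho\in V$ by $\rho_i=i-(t-1)/2$. Given a $t$-core, let $i+tz_i$ be the position of the first 0 in the class $i$, for $0\le i<t$. By \cite{GKS}, the map $\lambda\mapsto z$ is a bijection from the $t$-cores to $\Lambda$, and
\[
|\lambda|=F(z):=\frac t2|z|^2+\ip{\rho}{z}.
\]
We use the coordinate $y=tz+\rho$, for which $|y|^2/2t=F(z)+\nu$. The $t$-cores of $n$ are then identified with
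\[
\cC(n)=\{y\in\cC:\ |y|^2=2tN\},\qquad\text{where } \cC=\rho+t\Lambda .
\]

We need the following facts, for which see \cite{GO}, \cite{OS}, \cite{GKS} and \cite{And} respectively:
\begin{equation}\label{eq:counts}
\begin{aligned}
c_3(n)&=\sum_{m\mid 3n+1}\Bigl(\frac m3\Bigr), &\qquad c_4(n)&=\frac{r_3(8n+5)}{24},\\
c_5(n)&=\sum_{m\mid n+1}\Bigl(\frac m5\Bigr)\frac{n+1}m, & c_t(n)&\asymp N^{d/2-1}\quad(t\ge6).
\end{aligned}
\end{equation}
Here $r_3$ counts representations as a sum of three squares. Thus $N^{1/2-\eps}\ll c_4(n)\ll N^{1/2+\eps}$ by Siegel's theorem, and $c_5(n)\ge N\prod_{p\mid N}(1-1/p)$.

\subsection{Counting hooks}

From now on the indices of $y$ are read modulo $t$.

\begin{lemma}\label{lem:hooks}
The number of hooks of length $k$ in the core $y\in\cC$ is
\[
h_k(y)=\frac1t\sum_{i}(y_{i+k}-y_i-k)_+=\frac1{2t}\sum_i|y_{i+k}-y_i-k|-\frac k2 .
\]
\end{lemma}

\begin{proof}
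The first 0 in the class $i$ is at $x_i=y_i+(t-1)/2$. We have to count the $p\equiv i\pmod t$ with $x_i\le p<x_{i+k}-k$. Both ends of this range are congruent to $i$, which gives the first formula. The second follows from $\sum_i(y_{i+k}-y_i)=0$.
\end{proof}

\begin{example}
The $3$-core $(3,1,1)$ has $y=(-4,0,4)$. The lemma gives $h_1=h_2=2$, $h_4=0$ and $h_5=1$, in agreement with its hook lengths $5,2,2,1,1$.
\end{example}

Some biases hold for each core separately. The next lemma contains the inequalities for $t=3,4$ quoted from \cite{BDMS} in the introduction, and it covers all pairs for $t=2$.

\begin{lemma}\label{lem:termwise}
Let $j<k$. Suppose that $k\equiv j\pmod t$, or that $k\equiv-j\pmod t$ and $k\ge(t-1)j$. Then $h_j(y)\ge h_k(y)$ for all $y\in\cC$.
\end{lemma}

\begin{proof}
The first case is clear from Lemma~\ref{lem:hooks}. In the second put $\Delta_i=y_{i+j}-y_i$, so that the differences of step $k$ are the numbers $-\Delta_i$. Since $\sum_i(\Delta_i)_+$ and $\sum_i(\Delta_i)_-$ have a common value $S$, we get
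\begin{equation}\label{eq:opposite}
t\,(h_j-h_k)=\sum_{\Delta_i<0}\min(-\Delta_i,k)-\sum_{\Delta_i>0}\min(\Delta_i,j).
\end{equation}
The first sum is at least $\min(S,k)$, and the second is at most $\min(S,(t-1)j)$.
\end{proof}

\subsection{The case $t=3$}

\begin{proposition}\label{prop:three}
If $j<k<2j$ and $k\equiv-j\pmod3$, then $a_{3,j}(n)-a_{3,k}(n)$ takes each sign infinitely often.
\end{proposition}

\begin{proof}
Let $3n+1=4^m$. By \eqref{eq:counts} there is only one $3$-core of $n$, namely $y=(-2)^m\rho$. Up to order, its differences $\Delta_i$ are $\pm2^m(1,1,-2)$, and the sign alternates with $m$. For large $m$ the right side of \eqref{eq:opposite} therefore alternates between $k-2j<0$ and $2k-j>0$.
\end{proof}

\section{Theta series}\label{sec:theta}

In the rest of the paper $t\ge4$. For a function $\phi$ on $V$ of polynomial growth and $\im\tau>0$, put
\[
S_\phi(n)=\sum_{y\in\cC(n)}\phi(y),\qquad \theta_\phi(\tau)=\sum_{n\ge0}S_\phi(n)e(N\tau).
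\]

\subsection{Poisson summation}

Write $\tau=a/q+\zeta$ with $(a,q)=1$, and set
\[
g_\zeta(y)=e\Bigl(\frac{\zeta|y|^2}{2t}\Bigr),\qquad Y=\frac{\im\zeta}{q^2|\zeta|^2},\qquad
G_q(a,u)=\sum_{z\in\Lambda/q\Lambda}e\Bigl(\frac{aF(z)+\ip uz}q\Bigr),
\]
where $u$ lies in the dual lattice $\Lambda^*$. Squaring and differencing gives $G_q(a,u)\ll q^{d/2}$. If $\phi g_\zeta$ is a Schwartz function, Poisson summation in the classes of $z$ modulo $q\Lambda$ yields
\begin{equation}\label{eq:poisson}
\theta_\phi(\tau)=\frac{e(a\nu/q)}{q^d\vol(V/t\Lambda)}\sum_{u\in\Lambda^*}G_q(a,u)\,e\Bigl(\frac{\ip u\rho}{tq}\Bigr)\,\widehat{\phi g_\zeta}\Bigl(\frac u{tq}\Bigr).
\end{equation}
If $\im\tau=1/X\le1$, then by Dirichlet's theorem we can choose $q\le\sqrt X$ with $|\operatorname{Re}\zeta|\le1/(q\sqrt X)$. This choice gives $Y\ge1/2$.

The transform $\widehat g_\zeta(\xi)=(it/\zeta)^{d/2}e^{-\pi it|\xi|^2/\zeta}$ is radial. For a root $\alpha$ and $w\in\RR$, let $\phi_w(y)=e(w\ip y\alpha)$. Then $\widehat{\phi_wg_\zeta}(\xi)=\widehat g_\zeta(\xi-w\alpha)$. So the terms $u\ne0$ of \eqref{eq:poisson} are governed by
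\[
\cE(w)=\sum_{u\ne0}\Bigl|\widehat g_\zeta\Bigl(\frac u{tq}-w\alpha\Bigr)\Bigr|
=\Bigl(\frac t{|\zeta|}\Bigr)^{d/2}\sum_{u\ne0}\exp\Bigl(-\frac{\pi Y}t\,|u-tqw\alpha|^2\Bigr).
\]

\begin{lemma}\label{lem:tail}
Let $Y\ge1/5$ and $H>0$. Then $\cE(0)\ll|\zeta|^{-d/2}e^{-cY}$, and
\[
\int_\RR\min(H^2,w^{-2})\,\cE(w)\,dw\ll|\zeta|^{-d/2}\Bigl(He^{-cY}+\frac{\min(q,H)}{\sqrt Y}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $s=tqw$. As $Y\ge1/5$, the sum over $u$ in $\cE(w)$ is $\ll\exp(-cY\dist(s\alpha,\Lambda^*\setminus\{0\})^2)$. There is a root $\alpha'$ with $\ip\alpha{\alpha'}=1$, so $\dist(s\alpha,\Lambda^*)\ge\dist(s,\ZZ)/\sqrt2$. In particular the segment $\{s\alpha:|s|\le1/2\}$ has positive distance from $\Lambda^*\setminus\{0\}$. This gives the bound for $\cE(0)$. It also shows that the range $|s|\le 1/2$ contributes $\ll|\zeta|^{-d/2}He^{-cY}$ to the integral.

For an integer $m\ne0$, the range $|s-m|\le1/2$ contributes $\ll|\zeta|^{-d/2}\min(H^2,q^2/m^2)/(q\sqrt Y)$. Finally, $\sum_{m\ne 0}\min(H^2,q^2/m^2)\ll q\min(q,H)$.
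\end{proof}

\begin{definition}
A function $\psi(s)=\int_\RR\widehat\psi(w)e(ws)\,dw$ is \emph{$H$-regular} if $\widehat\psi(w)\ll\min(H^2,w^{-2})$.
\end{definition}

An $H$-regular function is $O(H)$, and its translates are $H$-regular. The main example arises from smoothing the absolute value:
\begin{equation}\label{eq:split}
|s|=\mu_H(s)+\psi_H(s),\qquad \mu_H(s)=\int_\RR|s-Hx|\,e^{-\pi x^2}dx .
\end{equation}
From $|s|=\int(1-\cos2\pi ws)/(2\pi^2w^2)\,dw$ we get $\widehat\psi_H(w)=(e^{-\pi H^2w^2}-1)/(2\pi^2w^2)$, so $\psi_H$ is $H$-regular. The function $\mu_H$ is even and smooth, with $\mu_H^{(r)}\ll_rH^{1-r}$ for $r\ge1$.

\subsection{Harmonic weights}

Let $\Sph$ be the unit sphere of $V$ with its invariant probability measure. For a function $P$ on $\Sph$ put
\[
W_P(n)=\sum_{y\in\cC(n)}P(y/|y|).
\]
If $P$ is a spherical harmonic of degree $\ell\ge1$, then $\phi(y)=(|y|^2/2t)^{\ell/2}P(y/|y|)$ is a harmonic polynomial. We write
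\[
\Theta_P(\tau)=\theta_\phi(\tau)=\sum_nW_P(n)N^{\ell/2}e(N\tau).
\]
By \cite[Proposition~2.1]{Shim}, $\Theta_P(4t\tau)$ is a cusp form of weight $\kappa=\ell+d/2$ on $\Gamma_1(M)$, where $M$ is a power of $2t$ depending only on $t$. We need bounds that are polynomial in $\ell$.

\begin{lemma}\label{lem:harmonic}
For a spherical harmonic $P$ of degree $\ell\ge1$ and $X\ge1$ we have
\begin{align}
\sup_\tau\,(\im\tau)^{\kappa/2}|\Theta_P(\tau)|&\ll\ell^A\Bigl(\frac\ell{4\pi e}\Bigr)^{\ell/2}\|P\|_\infty,\label{eq:sup}\\
\sum_{X<N\le4X}|W_P(n)|^2&\ll\ell^AX^{d/2}\|P\|_\infty^2.\label{eq:meansq}
\end{align}
\end{lemma}

\begin{proof}
By modularity we may assume $\im\tau\le1$, and then choose $a/q$ with $Y\ge1/2$. Hecke's formula for the Fourier transform of a harmonic polynomial times a Gaussian gives
\[
|\widehat{\phi g_\zeta}(u/tq)|=(q|\zeta|)^{-\ell}\,|\phi(u)|\,|\widehat g_\zeta(u/tq)|.
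\]
With $r_u=|u|^2/2t$, formula \eqref{eq:poisson} shows that $(\im\tau)^{\kappa/2}|\Theta_P(\tau)|/\|P\|_\infty$ is
\[
\ll Y^{d/4}\sum_{u\ne0}(Yr_u)^{\ell/2}e^{-2\pi Yr_u}
\le Y^{d/4}\sum_{u\ne0}(Yr_u)^{-d}\cdot\max_{x>0}x^{\ell/2+d}e^{-2\pi x}.
\]
This proves \eqref{eq:sup}. Now apply Parseval's identity on the line $\im\tau=\ell/(4\pi X')$. For $X'\le N\le X'(1+1/\ell)$ we have $N^\ell e^{-4\pi N\im\tau}\ge(X')^\ell e^{-\ell-1}$. So \eqref{eq:sup} bounds the sum of $|W_P(n)|^2$ over this range by $O(\ell^A(X')^{d/2}\|P\|^2_\infty)$. The interval $(X,4X]$ is covered by $O(\ell)$ such ranges.
\end{proof}

\subsection{Equidistribution}

We use the following weakened form of \cite[Corollary~2]{BH}. Let $4\mid M$, and let $\sum a(m)e(m\tau)$ be a cusp form of half-integral weight $\kappa\ge5/2$ on $\Gamma_0(M)$, with any character and with Petersson norm $1$. Then
\begin{equation}\label{eq:BH}
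a(m)\ll_{M,\eps}\kappa^{A}\,\Gamma(\kappa)^{-1/2}(4\pi m)^{\kappa/2}\,m^{-5/16+\eps}\,(m,M^\infty)^{A}
\end{equation}
for all $m\ge1$, with an absolute constant $A$.

\begin{proposition}\label{prop:duke}
Let $t\in\{4,6\}$. There is an integer $r$ such that for every $P\in C^r(\Sph)$,
\[
W_P(n)=c_t(n)\int_\Sph P+O\bigl(\|P\|_{C^r}N^{d/4-5/16+\eps}\bigr).
\]
\end{proposition}

\begin{proof}
First let $P$ be a spherical harmonic of degree $\ell\ge1$. Decompose $\Theta_P(4t\tau)$ according to characters modulo $M$. The Petersson norm of each component is at most a constant times $(4t)^{-\kappa/2}$ times the left side of \eqref{eq:sup}. The index $m=4tN$ equals $2(8n+5)$ for $t=4$ and $24n+35$ for $t=6$, so $(m,M^\infty)\le2$. Hence \eqref{eq:BH} and Stirling's formula give $W_P(n)\ll\ell^A\|P\|_\infty N^{d/4-5/16+\eps}$.

If $r$ is large enough, the component of degree $\ell$ of any $P\in C^r(\Sph)$ has supremum $\ll\ell^{-A-2}\|P\|_{C^r}$. It remains to sum over $\ell$.
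\end{proof}

Put $\Phi_k(y)=\sum_i|y_{i+k}-y_i|$. This function depends only on $\pm k$ modulo $t$.

\begin{corollary}\label{cor:equi}
For $t\in\{4,5\}$ we have, as $n\to\infty$,
\[
\frac{a_{t,k}(n)}{c_t(n)}=\frac{S_{\Phi_k}(n)}{2t\,c_t(n)}-\frac k2+o(1).
\]
In particular Theorem~\ref{thm:main2}(1) holds.
\end{corollary}

\begin{proof}
For a fixed spherical harmonic $P$ of positive degree we have $W_P(n)=o(c_t(n))$. For $t=4$ this follows from Proposition~\ref{prop:duke}, and for $t=5$ from Deligne's bound $W_P(n)\ll_PN^{1/2+\eps}$. So the directions of the points of $\cC(n)$ become equidistributed on $\Sph$. The function $|s-k|-|s|$ is bounded, and it equals $-k\operatorname{sgn}s$ for $|s|\ge k$. Hence its average at $s=y_{i+k}-y_i$ over $\cC(n)$ tends to $0$. Now use Lemma~\ref{lem:hooks}.
\end{proof}

\section{The case $t\ge6$}\label{sec:large}

\subsection{The circle method}

We apply Kloosterman's method \cite[Chapter~20]{IK} with a real linear twist, as Magyar \cite{Mag} did for sums of squares. Factor $q=q_0q_1$, where $q_0\mid(6t)^\infty$ and $(q_1,6t)=1$, and put
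\[
K_q=q^{(1-d)/2+\eps}\,q_0^{1/2}\,(q_1,24N)^{1/2}.
\]
Since $\sum_{q\le 2T}q_0^{1/2}(q_1,24N)^{1/2}\ll T\sigma_0(24N)$, we have
\begin{equation}\label{eq:Kavg}
\sum_{T\le q\le2T}K_q\ll T^{(3-d)/2}N^\eps\qquad(1\le T\le\sqrt N).
\end{equation}

\begin{lemma}\label{lem:kloosterman}
Let $\bar a$ denote the inverse of $a$ modulo $q$. Uniformly in $u\in\Lambda^*$ and in the interval $I$ of residues modulo $q$,
\[
q^{-d}\sum_{(a,q)=1,\ \bar a\in I}e(-an/q)\,G_q(a,u)\ll K_q .
\]
\end{lemma}

\begin{proof}
At the cost of a factor $\log 2q$, it suffices to bound the complete sums with an additional factor $e(m\bar a/q)$. By the Chinese remainder theorem such a sum is a product of similar sums modulo $q_0$ and $q_1$, with phases multiplied by units. The first factor is $\ll q_0^{d/2+1}$. In the second we complete the square in $z$. Up to a constant of modulus $q_1^{d/2}$, this leaves
\[
\sum_{(a,q_1)=1}\Bigl(\frac a{q_1}\Bigr)^de\Bigl(\frac{m_1a+m_2\bar a}{q_1}\Bigr),
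\]
where $m_1$ is a unit times $24(n+\nu)=24N$. This is a Kloosterman or Sali\'e sum, so its modulus is at most $\sigma_0(q_1)\,q_1^{1/2}(q_1,24N)^{1/2}$.
\end{proof}

Let $\EE_n$ denote the mean over the sphere $|y|^2=2tN$ in $V$.

\begin{proposition}\label{prop:circle}
Let $t\ge6$, $\vartheta=\max(0,(8-t)/2)$ and $1\le H\le\sqrt N$. If $\psi$ is $H$-regular and $\alpha$ is a root, then
\[
\sum_{y\in\cC(n)}\psi(\ip y\alpha)=c_t(n)\,\EE_n\psi(\ip y\alpha)+O\bigl(H^{\vartheta}N^{(d-3)/2+\eps}\bigr).
\]
\end{proposition}

\begin{proof}
The number $S_{\phi_w}(n)$ is the integral of $\theta_{\phi_w}(\tau)e(-N\tau)$ over a unit segment of the line $\im\tau=1/N$. Use the Farey dissection of order $Q=\lfloor\sqrt N\rfloor$, and write $\zeta=\beta+i/N$ on the arc of $a/q$. For given $q$ and $\beta$, the $a$ whose arc contains $a/q+\beta$ are those with $\bar a$ in a certain interval modulo $q$. All $a$ occur if $|\beta|< 1/(2qQ)$, and none if $|\beta|>1/(qQ)$. On every arc we have $Y\ge1/5$ and $|e(-N\zeta)|=e^{2\pi}$.

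Insert \eqref{eq:poisson} and carry out the sum over $a$ first, using Lemma~\ref{lem:kloosterman}. In the term $u=0$ we replace this sum by the complete one and extend the integral to all $\beta\in\RR$. Since $\widehat g_\zeta\ll|\beta|^{-d/2}$, this costs $O(K_q(qQ)^{d/2-1})$. Polar coordinates and Fourier inversion give
\[
\int_\RR\widehat g_\zeta(-w\alpha)\,e(-N\zeta)\,d\beta=cN^{d/2-1}\,\EE_n\phi_w .
\]
Hence there is a number $\mathfrak m(n)$, independent of $w$, such that
\begin{equation}\label{eq:twisted}
S_{\phi_w}(n)-\mathfrak m(n)\,\EE_n\phi_w\ll\sum_{q\le Q}K_q\Bigl((qQ)^{d/2-1}+\int_{|\beta|\le1/(qQ)}\cE(w)\,d\beta\Bigr).
\end{equation}

We have $|\zeta|^{-d/2}e^{-cY}\ll|\zeta|^{-d/2}Y^{-d/4}\ll(qQ)^{d/2}$. Also $\sum_{q\le Q} K_q(qQ)^{d/2-1}\ll N^{(d-1)/4+\eps}$ by \eqref{eq:Kavg}. So for $w=0$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:mn}
c_t(n)=\mathfrak m(n)+O(N^{(d-1)/4+\eps}).
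\end{equation}
Now integrate \eqref{eq:twisted} against $\widehat\psi(w)$, and use Lemma~\ref{lem:tail} with $Y^{-1/2}=q\sqrt N|\zeta|$. By \eqref{eq:mn} and $\psi\ll H$, the error in the proposition is
\[
\ll HN^{(d-1)/4+\eps}+\sqrt N\sum_{q\le Q}K_q\,q\min(q,H)\int_\RR|\zeta|^{1-d/2}d\beta .
\]
As $d\ge5$, the integral is $\ll N^{d/2-2}$. The sum over $q$ is $\ll H^\vartheta N^\eps$ by \eqref{eq:Kavg}. The first term is admissible because $H^{1-\vartheta}\le N^{(d-5)/4}$.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:large}
Let $t\ge6$ and $\gamma_t=\sqrt{t/\pi}\;\Gamma(\frac{t-1}2)/\Gamma(\frac t2)$. Then
\[
\frac{a_{t,k}(n)}{c_t(n)}=\gamma_t\sqrt n-\frac k2+O(n^{-\delta_t+\eps}),
\]
with $\delta_6>0$, $\delta_7=1/4$ and $\delta_t=1/2$ for $t\ge8$.
\end{theorem}

\begin{proof}
We claim that for every root $\alpha$,
\begin{equation}\label{eq:claim}
\sum_{y\in\cC(n)}|\ip y\alpha-k|=c_t(n)\,\EE_n|\ip y\alpha-k|+O(N^{d/2-1-\delta_t+\eps}).
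\end{equation}

Let $t\ge7$. Take a smooth compactly supported function $\chi$ equal to $1$ on a large fixed interval around $0$. Then $\psi(s)=|s-k|\,\chi((s-k)/\sqrt N)$ agrees with $|s-k|$ for $|s|\le2\sqrt{tN}$. Two integrations by parts show that $\psi$ is $\sqrt N$-regular. So \eqref{eq:claim} follows from Proposition~\ref{prop:circle}.

Let $t=6$. Use \eqref{eq:split} with $H=N^{1/2-\delta}$. For $\psi_H(s-k)$ the error in Proposition~\ref{prop:circle} is $O(N^{3/2-\delta+\eps})$. The function $x\mapsto\mu_H(\sqrt{2tN}\ip x\alpha-k)$ on $\Sph$ has $C^r$-norm $O(N^{1/2+r\delta})$. So its error in Proposition~\ref{prop:duke} is $O(N^{3/2-1/16+r\delta+\eps})$. This proves \eqref{eq:claim} with $\delta_6=\delta=1/(16r+16)$.

On the sphere, $s=\ip y\alpha$ has a symmetric distribution with density $O(N^{-1/2})$. Hence
\[
\EE_n|s-k|=\EE_n|s|+\EE_n(k-|s|)_+=2\gamma_t\sqrt N+O(N^{-1/2}).
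\]
Here we used $|y||\alpha|=2\sqrt{tN}$, and the fact that the absolute value of a coordinate has mean $\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$ on $\Sph$. Since $t\nmid k$, each of the $t$ differences $y_{i+k}-y_i$ is of the form $\ip y\alpha$. The theorem now follows from Lemma~\ref{lem:hooks}, \eqref{eq:claim} and \eqref{eq:counts}.
\end{proof}

\section{The cases $t=4$ and $t=5$}\label{sec:small}

In this section $t\in\{4,5\}$, so that every $\Phi_k$ equals $\Phi_1$ or $\Phi_2$. Put $D(n)=S_{\Phi_1-\Phi_2}(n)$. If $j\not\equiv\pm k\pmod t$, then Corollary~\ref{cor:equi} gives
\begin{equation}\label{eq:BD}
\frac{a_{t,j}(n)-a_{t,k}(n)}{c_t(n)}=\pm\frac{D(n)}{2t\,c_t(n)}+\frac{k-j}2+o(1),
\end{equation}
with a sign independent of $n$. So it remains to study $D(n)/c_t(n)$.

\subsection{Approximation in mean square}

We have $\Phi_1-\Phi_2=\sum_\alpha\epsilon_\alpha|\ip y\alpha|$, a sum over a list of $2t$ roots with signs $\epsilon_\alpha=\pm1$ adding up to $0$. Let $C_\ell$ be the Gegenbauer polynomials attached to $\Sph$, normalised by $C_\ell(1)=1$. Then
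\[
P_\ell(x)=\sum_\alpha\epsilon_\alpha\,C_\ell\bigl(\ip x\alpha/\sqrt2\bigr)
\]
is a spherical harmonic of degree $\ell$ with $\|P_\ell\|_\infty\le2t$, and $P_0=0$. We abbreviate $W_{P_\ell}$ to $W_\ell$. The function $P_2$ is a positive multiple of
\[
\sum_i(x_{i+1}-x_i)^2-\sum_i(x_{i+2}-x_i)^2 .
\]
At $\rho$ this quadratic form equals $12-16$ for $t=4$ and $20-30$ for $t=5$. Hence
\begin{equation}\label{eq:W2}
W_2(0)<0 .
\end{equation}

Let $b$ be the coefficient of $C_2$ in the expansion of $2\sqrt t\,|x|$ on $[-1,1]$. Both $|x|$ and $C_2(x)$ increase with $|x|$, and $C_2$ has mean zero, so $b>0$.

The next proposition replaces $D$ by finitely many cusp forms. Approximation of rough theta sums in mean square is familiar from the work of Marklof \cite{Mar}. Here it depends on a cancellation between the roots, and on $d\le4$.

\begin{proposition}\label{prop:approx}
For every $\eps_0>0$ there are an integer $L$ and continuous real functions $b_4,b_6,\dots,b_{2L}$ on $[1,4]$ with the following property. For $X\ge1$ and $X<N\le4X$,
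\[
\frac{D(n)}{\sqrt N}=b\,W_2(n)+\sum_{\ell=4,6,\dots,2L}b_\ell(N/X)\,W_\ell(n)+R(n),\qquad\text{where}\quad
\sum_{X<N\le4X}R(n)^2\le\eps_0X^{d/2}.
\]
\end{proposition}

\begin{proof}
Let $0<\delta\le1$, and apply \eqref{eq:split} with $H=\delta\sqrt X$ to each term of $\Phi_1-\Phi_2$.

Consider first $\phi(y)=\sum_\alpha\epsilon_\alpha\psi_H(\ip y\alpha)$. For $\tau=x+i/X$ choose $a/q$ with $Y\ge1/2$. Write $\psi_H$ as a Fourier integral and apply \eqref{eq:poisson} for each $w$. The terms $u=0$ cancel, because $\widehat g_\zeta(-w\alpha)$ does not depend on $\alpha$. Lemma~\ref{lem:tail} therefore gives
\[
\theta_\phi(\tau)\ll(q|\zeta|)^{-d/2}\bigl(He^{-cY}+\min(q,H)Y^{-1/2}\bigr).
\]
We have $(q|\zeta|)^{-2}=XY$, and $q\le\sqrt{X/Y}$ since $|\zeta|\ge1/X$. As $d\le4$, it follows that
\[
\theta_\phi(\tau)\ll X^{d/4+1/2}\,Y^{d/4}\bigl(\delta e^{-cY}+\min(Y^{-1},\delta Y^{-1/2})\bigr)\ll X^{d/4+1/2}\min(1,\delta\sqrt Y).
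\]
If $Y>1/\delta$, then $q\le\sqrt{\delta X}$ and $|x-a/q|\le q^{-1}\sqrt{\delta/X}$. The $x\in[0,1]$ for which this happens form a set of measure $O(\delta)$. For all other $x$ we have $\delta^2Y\le\delta$. By Parseval's identity,
\begin{equation}\label{eq:rough}
\sum_{X<N\le4X}\frac{S_\phi(n)^2}{N}\ll\frac1X\int_0^1|\theta_\phi(x+i/X)|^2dx\ll\delta X^{d/2}.
\end{equation}

Now consider the smooth part. Put $\xi=N/X$, and write $\ip y\alpha=2\sqrt{tN}\,x$ with $|x|\le1$. Then
\[
\frac{\mu_H(\ip y\alpha)}{\sqrt N}=\mu_{\delta/\sqrt\xi}\bigl(2\sqrt t\,x\bigr)=\sum_{\ell\text{ even}}b_\ell(\xi)\,C_\ell(x).
\]
The function being expanded is smooth in $(\xi,x)$ and equals $2\sqrt t\,|x|+O(\delta)$. Hence the $b_\ell$ are continuous, $b_2(\xi)=b+O(\delta)$, and $b_\ell(\xi)\ll_{\delta,m}\ell^{-m}$ for every $m$ and $\ell\ge2$. The smooth part contributes $\sum_{\ell\ge2}b_\ell(N/X)W_\ell(n)$ to $D(n)/\sqrt N$.

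Let $R(n)$ consist of $S_\phi(n)/\sqrt N$, of $(b_2-b)W_2(n)$, and of the terms with $\ell>2L$. By \eqref{eq:rough}, \eqref{eq:meansq} and the triangle inequality,
\[
\Bigl(X^{-d/2}\sum_{X<N\le 4X}R(n)^2\Bigr)^{1/2}\le O(\sqrt\delta)+O_\delta(1/L).
\]
Choose first $\delta$ and then $L$.
\end{proof}

\subsection{Five-cores}

Here $N=n+1$. Let
\[
f(\tau)=\eta(\tau)^4\eta(5\tau)^4=\sum_{N\ge1}\lambda(N)N^{3/2}e(N\tau)=e(\tau)-4e(2\tau)+\cdots.
\]
This newform of level $5$ spans the one-dimensional space $S_4(\Gamma_1(5))$. Note that $\lambda(2)=-\sqrt2$.

\begin{lemma}\label{lem:level5}
For $\ell\ge1$ we have $\Theta_{P_\ell}\in S_{\ell+2}(\Gamma_1(5))$. Moreover $W_2(n)=-b'\lambda(N)\sqrt N$ with a constant $b'>0$.
\end{lemma}

\begin{proof}
Let $\Lambda'=5\Lambda^*=\{y\in\Lambda:y_0\equiv\dots\equiv y_4\pmod5\}$. With the quadratic form $|y|^2/10$, this is an even lattice of level $5$, and its dual is $\Lambda$. The vector $\rho$ lies in $\Lambda$, and the form takes the integer value $1$ on it. By the transformation law in \cite[Section~4.9]{Miy}, the theta series of $\rho+\Lambda'$ with a harmonic weight of degree $\ell$ lies in $S_{\ell+2}(\Gamma_1(5))$.

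The coset $\rho+\Lambda'$ is the disjoint union of the five images of $\cC$ under cyclic shifts of the coordinates, and these shifts preserve $P_\ell$. This proves the first claim. The second follows from it and from \eqref{eq:W2}.
\end{proof}

For a newform $g$ we denote its normalised Hecke eigenvalues by $\lambda_g(N)$. Put $\omega(N)=c_5(n)/N$. By \eqref{eq:counts}, $\omega$ is multiplicative, $\omega(p)=1+O(1/p)$, and $0<\omega\le\sigma_0$. The first estimate below is of the type found by Elliott, Moreno and Shahidi \cite{EMS}.

\begin{lemma}\label{lem:hecke}
Let $g$ be a newform of level $1$ or $5$ and of weight at least $4$. Then
\[
\sum_{N\le X}|\lambda_g(N)|\,(1+\omega(N))\ll_g\frac X{(\log X)^{0.151}}.
\]
If the weight of $g$ is larger than $4$, then also $\sum_{N\le X}|\lambda(N)\lambda_g(N)|=o(X)$.
\end{lemma}

\begin{proof}
For a multiplicative function $h$ with $0\le h\le\sigma_0^2$, Shiu's theorem \cite{Shiu} gives
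\begin{equation}\label{eq:shiu}
\sum_{N\le X}h(N)\ll\frac X{\log X}\exp\Bigl(\sum_{p\le X}\frac{h(p)}p\Bigr).
\end{equation}
By Deligne's bound this applies to $|\lambda_g|$, $|\lambda_g|\omega$ and $|\lambda\lambda_g|$. No discriminant of an imaginary quadratic field divides $5$, so $g$ does not have complex multiplication. By the Sato--Tate theorem \cite{BGHT}, the mean of $|\lambda_g(p)|$ over the primes is $8/(3\pi)<0.849$. This proves the first claim.

For $p\ne5$ put $U_p=\lambda(p)^2-1$ and $U'_p=|\lambda_g(p)|^2-1$. These are the coefficients of the adjoint lifts of $f$ and $g$, which are self-dual cuspidal representations of $\mathrm{GL}_3$ \cite{GJ}. The two lifts are distinct, as their archimedean components differ. So their standard $L$-functions and their Rankin--Selberg convolution are holomorphic at $s=1$, while the convolution of either lift with itself has a simple pole there \cite{JS}. It follows that the sums of $U_p/p$, $U_p'/p$ and $U_pU'_p/p$ over $p\le X$ are bounded above, and that $\sum_{p\le X}U_p^2/p=\log\log X+O(1)$. Since $|\lambda(p)|+|\lambda_g(p)|\le4$,
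\[
|\lambda(p)\lambda_g(p)|=1+\frac{U_p+U'_p}2-\frac{(|\lambda(p)|-|\lambda_g(p)|)^2}2\le1+\frac{U_p+U'_p}2-\frac{(U_p-U'_p)^2}{32}.
\]
Therefore $\sum_{p\le X}|\lambda(p)\lambda_g(p)|/p\le\frac{31}{32}\log\log X+O_g(1)$, and \eqref{eq:shiu} gives the second claim.
\end{proof}

\begin{theorem}\label{thm:five}
For $t=5$ we have $D(n)/c_5(n)=\Omega_\pm((\log n)^{3/20})$, while $D(n)/c_5(n)\to0$ along a set of density one. By \eqref{eq:BD}, Theorem~\ref{thm:main2}(2) follows.
\end{theorem}

\begin{proof}
Sums without a range run over $X<N\le4X$. Put $\lambda_\ell(N)=W_\ell(n)/\sqrt N$. Proposition~\ref{prop:approx} and Lemma~\ref{lem:level5} give
\begin{equation}\label{eq:D5}
\frac{D(n)}N=-bb'\lambda(N)+\sum_{\ell=4,6,\dots,2L}b_\ell(N/X)\lambda_\ell(N)+R'(n),\qquad\sum R'(n)^2\le\eps_0X .
\end{equation}
Each $\lambda_\ell(N)$ is a fixed linear combination of terms $\lambda_g(N)$ and $\lambda_g(N/5)$, where $g$ is a newform of level $1$ or $5$ and weight $\ell+2$. (The second term is $0$ if $5\nmid N$.) Also $\lambda(5m)=\lambda(5)\lambda(m)$ for all $m$. So Lemma~\ref{lem:hecke} shows that for each $\ell\ge4$,
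\begin{equation}\label{eq:decor}
\sum|\lambda_\ell(N)|=o(X),\qquad\sum|\lambda(N)\lambda_\ell(N)|=o(X).
\end{equation}

By Rankin's theorem \cite{Ran}, $\sum\lambda(N)^2\ll X$. The same theorem, applied to the odd part of $f$, shows that the sum of $\lambda(m)^2$ over odd $m\in(X,2X]$ is $\gg X$. For odd $m$ we have $\lambda(2m)=-\sqrt2\,\lambda(m)$. Hence, for both signs,
\[
\sum\lambda(N)_\pm^2\gg X .
\]
Multiply \eqref{eq:D5} by $\mp\lambda(N)_\pm$ and sum. By \eqref{eq:decor} and the Cauchy--Schwarz inequality,
\[
\sum\frac{\mp D(n)}{c_5(n)}\,\omega(N)\lambda(N)_\pm=bb'\sum\lambda(N)_\pm^2+o(X)+O(\sqrt{\eps_0}\,X).
\]
For a sufficiently small fixed $\eps_0$ and all large $X$, this is $\gg X$. The weights $\omega(N)\lambda(N)_\pm$ are nonnegative, and their sum is $\ll X(\log X)^{-0.151}$ by Lemma~\ref{lem:hecke}. So for each sign some $n$ in the range satisfies $\mp D(n)/c_5(n)\gg(\log X)^{0.151}$. This proves the first assertion.

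Next, \eqref{eq:D5}, \eqref{eq:decor} and Lemma~\ref{lem:hecke} give $\sum|D(n)|/N\le o(X)+O(\sqrt{\eps_0}\,X)$ for every $\eps_0>0$. Thus $|D(n)|/N$ has mean value $0$. The function $1/\omega(N)\le\prod_{p\mid N}(1-1/p)^{-1}$ is bounded on average. Therefore the set of $n$ with $|D(n)|/c_5(n)>\delta$ has density zero for each $\delta>0$. A diagonal argument gives the second assertion.
\end{proof}

\subsection{Four-cores}

\begin{theorem}\label{thm:four}
For $t=4$ we have $D(n)/c_4(n)=\Omega_\pm(n^\delta)$ for some $\delta>0$. By \eqref{eq:BD}, Theorem~\ref{thm:main2}(3) follows.
\end{theorem}

\begin{proof}
Again sums without a range run over $X<N\le4X$. We compare the second moment of $D$ with its maximum and its mean.

For even $\ell\ge2$, the Rankin--Selberg method gives
\[
\sum_{N\le X}W_2(n)W_\ell(n)=(\beta_\ell+o(1))X^{3/2},\qquad\text{with }\beta_2>0\text{ and }\beta_\ell=0\text{ for }\ell>2 .
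\]
Indeed, the convolution of the normalised coefficients of $\Theta_{P_\ell}$ and $\Theta_{P_{\ell'}}$ is an integral against an Eisenstein series of weight $\ell-\ell'$. It is holomorphic on $\operatorname{Re}s\ge1$, apart from a simple pole at $s=1$ when $\ell=\ell'$ and the form is nonzero. Now apply the Wiener--Ikehara theorem to the normalisations of $W_2^2$, $W_\ell^2$ and $(W_2+W_\ell)^2$, and recall \eqref{eq:W2}.

Approximating $b_\ell$ by step functions and using \eqref{eq:meansq}, we get $\sum b_\ell(N/X)W_2(n)W_\ell(n)=o(X^{3/2})$ for $\ell>2$. So Proposition~\ref{prop:approx} with a small $\eps_0$ yields $\sum D(n)W_2(n)/\sqrt N\gg X^{3/2}$ for large $X$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
\sum D(n)^2\gg X^{5/2}.
\end{equation}

The restriction of $\Phi_1-\Phi_2$ to $\Sph$ is Lipschitz and has mean zero. For $T\ge1$ it is within $O(1/T)$ of a function of mean zero whose $C^r$-norm is $O(T^r)$. Proposition~\ref{prop:duke} gives $D(n)/\sqrt N\ll N^{1/2+\eps}/T+T^rN^{7/16+\eps}$. Taking for $T$ a small power of $N$, we obtain $D(n)\ll N^{1-\delta}$ with some $\delta>0$. Together with \eqref{eq:second} this shows that $\sum|D(n)|\gg X^{3/2+\delta}$.

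Finally, $\sum D(n)$ is the sum of $\Phi_1-\Phi_2$ over the points of $\cC$ in a three-dimensional shell of radius $O(\sqrt X)$. The integral over the shell is zero. There are $O(X^{3/2})$ lattice cells inside the shell, each giving an error $O(1)$, and $O(X)$ cells on its boundary, each giving an error $O(\sqrt X)$. Hence $\sum D(n)\ll X^{3/2}$, and so $\sum D(n)_\pm\gg X^{3/2+\delta}$ for both signs. Since $\sum c_4(n)\ll X^{3/2}$, the theorem follows.
\end{proof}

\begin{remark}
The two proofs show that both signs occur in $(X,4X]$ for every large $X$. They do not supply a numerical value of $n$ with $a_{5,3}(n)<a_{5,6}(n)$. Nor have we computed the point from which the biases in Theorem~\ref{thm:main1} hold.
\end{remark}

\appendix

\section{The $5$-cores of $93$}\label{app:93}

\begin{proposition}
We have $a_{5,1}(93)=382$ and $a_{5,3}(93)=384$.
\end{proposition}

\begin{proof}
The set $\cC(93)$ consists of the $y\in\ZZ^5$ with $\sum y_i=0$, $\sum y_i^2=940$ and $y_i\equiv i-2\pmod5$. By \eqref{eq:counts} it has $94-47-2+1=46$ elements. The involution $y\mapsto(-y_4,-y_3,-y_2,-y_1,-y_0)$ preserves this set and every $h_k$. The table lists $23$ elements, with the values given by Lemma~\ref{lem:hooks}.
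\[
\begin{array}{l|rr@{\qquad\qquad}l|rr}
y&h_1&h_3&y&h_1&h_3\\ \hline
(-7,19,-5,-19,12)&11&7&(13,9,-20,11,-13)&11&6\\
(-7,-11,-5,-4,27)&7&7&(23,-1,-20,1,-3)&9&8\\
(23,4,-5,-19,-3)&8&9&(-7,-1,-20,21,7)&9&8\\
(13,-21,-5,-4,17)&7&10&(3,-11,-20,11,17)&7&10\\
(23,-16,-5,-9,7)&8&9&(-7,19,-20,11,-3)&11&6\\
(23,4,-15,1,-13)&10&7&(13,-1,-20,-9,17)&7&10\\
(-7,-11,-15,16,17)&6&10&(3,-1,-25,16,7)&8&8\\
(-17,4,-15,11,17)&10&7&(13,4,-25,11,-3)&10&7\\
(13,19,-15,-4,-13)&8&9&(3,4,-25,1,17)&8&7\\
(13,-16,-15,1,17)&6&11&(13,9,-25,-4,7)&7&9\\
(23,-11,-15,-4,7)&7&10&(13,-1,-25,1,12)&7&9\\
(-17,19,0,11,-13)&9&8&&&
\end{array}
\]
All but one of them have $y_2<0$, and the remaining one is not fixed by the involution. So these vectors and their images are all $46$ elements of $\cC(93)$. The values of $h_1$ in the table add up to $191$, and those of $h_3$ to $192$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
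J.~Anderson, \emph{An asymptotic formula for the $t$-core partition function and a conjecture of Stanton}, J. Number Theory \textbf{128} (2008), 2591--2615.

\bibitem{BBCFW}
C.~Ballantine, H.~Burson, W.~Craig, A.~Folsom, and B.~Wen, \emph{Hook length biases and general linear partition inequalities}, Res. Math. Sci. \textbf{10} (2023), Paper No.~41.

\bibitem{BGHT}
T.~Barnet-Lamb, D.~Geraghty, M.~Harris, and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem{BDMS}
N.~D. Baruah, H.~Das, P.~J. Mahanta, and M.~P. Saikia, \emph{Hook length biases in $t$-core partitions}, preprint, arXiv:2603.10140 (2026).

\bibitem{BH}
V.~Blomer and G.~Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79; addendum, ibid. \textbf{694} (2014), 241--244.

\bibitem{CDH}
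W.~Craig, M.~L. Dawsey, and G.-N. Han, \emph{Inequalities and asymptotics for hook numbers in restricted partitions}, arXiv:2311.15013.

\bibitem{Du}
W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{EMS}
P.~D. T.~A. Elliott, C.~J. Moreno, and F.~Shahidi, \emph{On the absolute value of Ramanujan's $\tau$-function}, Math. Ann. \textbf{266} (1984), 507--511.

\bibitem{GKS}
F.~Garvan, D.~Kim, and D.~Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{GJ}
S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{GO}
A.~Granville and K.~Ono, \emph{Defect zero $p$-blocks for finite simple groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 331--347.

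\bibitem{Iw}
H.~Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem{JK}
G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Mag}
\'A.~Magyar, \emph{On the distribution of lattice points on spheres and level surfaces of polynomials}, J. Number Theory \textbf{122} (2007), 69--83.

\bibitem{Mar}
J.~Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. \textbf{97} (1999), 127--153.

\bibitem{Miy}
T.~Miyake, \emph{Modular forms}, Springer-Verlag, 1989.

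\bibitem{OS}
K.~Ono and L.~Sze, \emph{$4$-core partitions and class numbers}, Acta Arith. \textbf{80} (1997), 249--272.

\bibitem{Ran}
R.~A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem{Shim}
G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Shiu}
P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{SB}
G.~Singh and R.~Barman, \emph{Hook length biases in ordinary and $t$-regular partitions}, J. Number Theory \textbf{264} (2024), 41--58.

\end{thebibliography}

\end{document}
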